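# Stable and unstable knot solitons in the AFZ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which of the exact toroidal solitons of the Aratyn–Ferreira–Zimerman (AFZ) model are stable within their own topological sector, with no symmetry imposed on the perturbations. The answer depends only on the ratio $\tau\ge1$ of the two winding numbers, and it is arithmetic. All solitons with $\tau>2$ are unstable. Every rational number between 1 and 2 is the left end of an open interval of unstable ratios, whose length we bound sharply to leading order, and all remaining solitons are stable. Apart from possible marginal cases at the right ends of these intervals, the stable solitons are local minima of the full energy functional. Examples are the soliton of Hopf index two and infinitely many others with unequal winding numbers. Among the solitons with winding numbers up to $N$, the fraction of stable ones is asymptotic to $\pi^2/(6\ln N)$.

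## 1 Introduction

Field theories with target space $S^2$ in three space dimensions may support string-like solitons, classified by the Hopf index $Q$. In the best known example, the Faddeev–Niemi model [1], their shapes have to be computed numerically. More can be done analytically in two models which evade Derrick's argument by scale invariance, the Nicole model [2] and the AFZ model [3]. Up to a constant factor, the static AFZ energy is

$$E[u]=\int |u^*\omega|^{3/2}\,dV, \tag{1}$$

where $\omega$ is the area form of the target. It is invariant under conformal maps of the base and area-preserving maps of the target [4]. For each pair of nonzero integers $(m,n)$ there is an exact toroidal soliton with $|Q|=|mn|$.

The stability of these solitons was questioned by Adam, Sánchez-Guillén and Wereszczyński [5]. They showed that a rescaling of the target area connects each soliton to the vacuum and lowers its energy at first order. The deformed fields are discontinuous along a circle and leave the topological sector. Their result therefore does not say whether a soliton is stable against continuous deformations.

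For $|m|=|n|$ the answer is now known. Rivière [6] proved local minimality of the Hopf map for the Nicole energy, and Speight and Svensson [7] proved its global minimality for $\int|u^*\omega|^2$ on $S^3$. Recently Wang and Zhang [8] (see also [9]) established the sharp inequality

$$\Big(\int|dA|^{3/2}\Big)^{4/3}\ge 2(2\pi^2)^{1/3}\Big|\int A\wedge dA\Big|$$

for one-forms on the unit three-sphere, with equality for multiples of the standard contact form. The AFZ solitons with $|m|=|n|$ saturate it, so they minimize (1) in their sectors.

For $|m|\neq|n|$ the inequality is strict and does not decide stability. Gillard [10] studied the sectors $1\le Q\le8$ numerically and found knotted and linked solutions besides axial ones. For the related energy $\int|u^*\omega|^2$, Slobodeanu [11] proved stability within the toroidal ansatz. We know of no proof of stability or instability, at fixed Hopf index, for an AFZ soliton with $|m|\ne|n|$.

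Here we treat all of them. Isometries of $S^3$ exchange the winding numbers and change their signs, so we take $m\ge n\ge1$ and put $\tau=m/n$. A soliton is called *stable* if the second variation of (1) is non-negative for all Lipschitz variations of the field on $S^3=\mathbb R^3\cup\{\infty\}$. We prove three statements.

**(A)** To each reduced fraction $r=q/p$ with $1<r<2$ there belongs a number $\tau_r<2$, determined by the Riccati equation (20), with

$$\frac{r-r^{-1}}{2p(p+1)}<\tau_r-r<\frac{r-r^{-1}}{2(p^2-1)}. \tag{2}$$

The soliton $(m,n)$ is stable if and only if

$$\tau\in[1,2]\setminus\bigcup_r\,(r,\tau_r). \tag{3}$$

In all other cases its energy is lowered by arbitrarily small smooth perturbations of compact support in $\mathbb R^3$.

**(B)** If $1<\tau\le2$ and $\tau$ lies in none of the intervals $(r,\tau_r]$, the soliton is a local minimum of $E$ in the Lipschitz norm, and it obeys the quantitative estimate (25). This applies, for instance, whenever $0<(m-n)^2\le m$.

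**(C)** The number of stable solitons with winding numbers in $\{1,\dots,N\}^2$ is asymptotic to $\pi^2N^2/(6\ln N)$.

The Fourier reduction and the use of Jacobi's theory follow Newcomb's treatment of the magnetic pinch [12]. Instabilities close to a resonance are also known for pinches of constant pitch [13].

In Section 2 we reduce the second variation to a family of one-dimensional functionals. In Section 3 we determine their signs and obtain (A). Section 4 deals with the full energy functional and gives (B). Section 5 contains a discussion, and (C) is proved in Appendix A. Since the case $m=n$ is settled by [8], we assume $m>n$ from now on.

## 2 The reduced second variation

### 2.1 The solitons on the three-sphere

Let $(\eta,\xi,\varphi)$ be toroidal coordinates and $x=\tanh^2\eta$. The flat metric is conformal to the round metric

$$g_0=\frac{dx^2}{4x(1-x)}+(1-x)\,d\xi^2+x\,d\varphi^2 .$$

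The Killing field $K=m\partial_\xi+n\partial_\varphi$ has length $w=[m^2(1-x)+n^2x]^{1/2}$. We introduce

$$s=\frac{mn}{w}\in[n,m],\qquad \Theta=m\varphi-n\xi,$$
$$\Delta=m^2-n^2,\qquad L=mn\Delta,\qquad \rho=(s^2-n^2)(m^2-s^2).$$

We write $u$ both for a map into the unit sphere and for its stereographic coordinate. Up to the symmetries just mentioned and $u\to1/u$, the soliton of [3] is

$$u=\sqrt{\frac{s-n}{m-s}}\;e^{i\Theta}. \tag{4}$$

It is Lipschitz on $S^3$ and constant along $K$. Away from the two core circles $s=n$ and $s=m$, the first of which passes through infinity, it is a smooth submersion.

We rescale $\omega$ by a constant so that $F:=u^*\omega=ds\wedge d\Theta/L$, and we work in the smooth conformal metric

$$g=\frac{g_0}{w^2}=\theta^2+\frac{ds^2}{\rho}+\frac{\rho\,d\Theta^2}{L^2},\qquad \theta=\frac{n(m^2-s^2)\,d\xi+m(s^2-n^2)\,d\varphi}{L}.$$

Here $K$ is a unit Killing field and $\theta$ is its dual one-form. With the orientation $dV=\theta\wedge F$ one has

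$$*F=\theta,\qquad |F|=1,\qquad d\theta=\lambda F,\qquad \lambda=2s. \tag{5}$$

By (4), $\lambda=\lambda(u)$ is the pullback of a smooth function on the target, which is affine in the height.

### 2.2 Second variation and Fourier modes

Along any path $u_\epsilon$, set $F_\epsilon=u_\epsilon^*\omega$ and $a_\epsilon=\omega(\partial_\epsilon u_\epsilon,du_\epsilon)$. Then

$$\partial_\epsilon F_\epsilon=da_\epsilon,\qquad a_\epsilon\wedge F_\epsilon=0. \tag{6}$$

The second identity holds because the target is two-dimensional. We apply this to $u_\epsilon=(u+\epsilon v)/|u+\epsilon v|$, with $v$ Lipschitz and tangent to the target. The form $a=a_0$ is *horizontal*, that is, $a(K)=0$.

For a small two-form $b$,

$$|F+b|^{3/2}=1+\tfrac32\langle b,F\rangle+\tfrac34\big(|b|^2-\tfrac12\langle b,F\rangle^2\big)+O(|b|^3). \tag{7}$$

The first variation of $E$ vanishes, since $\int\theta\wedge da=\int\lambda F\wedge a=0$. Differentiating (6) at $\epsilon=0$ gives $\partial_\epsilon a_\epsilon\wedge F=-a\wedge da$. Hence $E[u_\epsilon]=E[u]+\frac34\epsilon^2H(a)+O(\epsilon^3)$, where

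$$H(a)=\int\big(|da|^2-\tfrac12\langle da,F\rangle^2\big)dV-\int\lambda\,a\wedge da. \tag{8}$$

The corresponding Hessian for the exponent 2 was found in [7].

Every smooth horizontal $a$ supported away from the cores comes from a smooth $v$ with the same support. It suffices to consider such forms. Indeed, $\int ds/\rho$ diverges at both ends, so there are cutoffs $\chi_j\in C_c^\infty(n,m)$ with

$$0\le\chi_j\le1,\qquad \chi_j\to1,\qquad \int\rho\,\chi_j'^2\,ds\to0. \tag{9}$$

If $a$ and $da$ are bounded, then $\chi_ja\to a$ and $d(\chi_ja)\to da$ in $L^2$. Mollification in the coordinates $(s,\xi,\varphi)$ preserves horizontality.

Different Fourier modes in $(\xi,\varphi)$ decouple in (8). For integers $(p,q)$, identified with $(-p,-q)$, write

$$a=\mathrm{Re}\big[(i\alpha(s)\,ds+\beta(s)\,d\Theta/L)\,e^{i(q\varphi-p\xi)}\big].$$

One has $q\,d\varphi-p\,d\xi=-\kappa\theta+\nu\,d\Theta/L$, with

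$$\kappa=mp-nq,\qquad \nu=\kappa(s^2-n^2)+nq\Delta .$$

For horizontal forms, $da=\theta\wedge\mathcal L_Ka+\langle da,F\rangle F$ and $a\wedge da=-\theta\wedge a\wedge\mathcal L_Ka$. Modes with $\kappa=0$ therefore contribute non-negatively. For $\kappa\neq0$ the real and imaginary parts of $(\alpha,\beta)$ decouple, and each contributes a positive multiple of

$$H_{pq}=\int_n^m\Big[\kappa^2\Big(\rho\alpha^2+\frac{\beta^2}{\rho}\Big)+\frac12(\beta'+\nu\alpha)^2-4\kappa s\,\alpha\beta\Big]ds. \tag{10}$$

The substitution $s\to ns$, $\alpha\to\alpha/n^4$ shows that non-negativity of (10) depends only on $\tau$, $p$ and $q$. In the analysis of (10) we therefore set $n=1$ and $m=\tau$, and we allow any real $\tau>1$.

### 2.3 A Riccati equation

For $Y\in C^1(1,\tau)$ define

$$Z=2s+\frac{\nu Y}{\kappa},\qquad W=Y'-2Y^2+\frac{\kappa^2-Z^2}{\rho}. \tag{11}$$

Adding $(Y\beta^2)'$ to the integrand of (10) and completing squares gives, for compactly supported $\alpha$ and $\beta$,

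$$H_{pq}=\int\Big[\rho\Big(\kappa\alpha-\frac{Z\beta}{\rho}\Big)^2+\frac12(\beta'+\nu\alpha+2Y\beta)^2+W\beta^2\Big]ds. \tag{12}$$

Thus *a function $Y$ with $W\ge0$ proves $H_{pq}\ge0$*. The same $Y$ gives $W>0$ for the multiples $(jp,jq)$ with $j\ge2$, because $\nu/\kappa$ is unchanged and $\kappa^2$ increases.

Conversely, *if $H_{pq}\ge0$, then $W=0$ has a solution on all of $(1,\tau)$*. To see this, minimize (10) pointwise over $\alpha$. This leaves a Sturm–Liouville form in $\beta$ with positive leading coefficient $\kappa^2\rho/(2\kappa^2\rho+\nu^2)$. If such a form is non-negative on an open interval, its Euler–Lagrange equation has a positive solution there [14, Ch. XI.6]. With $c=\beta'+\nu\alpha$, the Euler–Lagrange equations are

$$2\kappa^2\rho\alpha+\nu c=4\kappa s\beta,\qquad c'=2\kappa^2\beta/\rho-4\kappa s\alpha,$$

and they imply $W=0$ for $Y=-c/(2\beta)$.

For $p,q\ge1$ it is convenient to use

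$$t=\frac{2s^2-\tau^2-1}{\Delta}\in[-1,1],\qquad \Sigma=\tau p+q,\qquad D=\frac{2\nu}{\Delta}=\Sigma+\kappa t,\qquad \zeta(t)=\frac Z\kappa .$$

The function $D$ runs from $2q$ to $2\tau p$. Inserting $Y=2\kappa(\kappa\zeta-2s)/(\Delta D)$ into (11) yields

$$W=\frac{4\kappa^2}{\Delta^2D}\Big(\Psi[\zeta]-\frac\Delta\kappa\Big),\qquad \Psi[\zeta]=2s\,\zeta_t+D\,\frac{1-\zeta^2}{1-t^2}-\frac{2(s-\kappa\zeta)(2s-\kappa\zeta)}{D}. \tag{13}$$

This also provides a test for instability: *if $\zeta$ is smooth on $[-1,1]$, $\zeta(\pm1)=\pm1$ and $\Psi[\zeta]<\Delta/\kappa$, then $H_{pq}$ takes negative values.* Indeed, both squares in (12) vanish for

$$\alpha_0=\zeta\beta_0/\rho,\qquad \beta_0'/\beta_0=-2Y-\nu\zeta/\rho .$$

Near the two ends $\beta_0$ behaves like $(s-1)^{q/2}$ and $(\tau-s)^{p/2}$, so $\beta_0^2\le C\rho$. By (9), the pair $(\chi_j\alpha_0,\chi_j\beta_0)$ has

$$H_{pq}=\int\big(\tfrac12\chi_j'^2+W\chi_j^2\big)\beta_0^2\,ds\;\longrightarrow\;\int W\beta_0^2\,ds<0 .$$

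Our trial functions will be $\zeta=t+\gamma(1-t^2)$, for which

$$\Psi[\zeta]=(D+2s)(1-2\gamma t)-\gamma^2D(1-t^2)-\frac{2(s-\kappa\zeta)(2s-\kappa\zeta)}{D}. \tag{14}$$

## 3 Stable and unstable solitons

### 3.1 Ratios larger than two

Let $\tau>2$. Choose $p=1$ and the integer $q\ge2$ for which $0<\kappa=\tau-q\le1$. Then

$$\Delta/\kappa=\Sigma+(q^2-1)/\kappa\ge\Sigma+q^2-1 .$$

Take $\gamma=\kappa/(4q)$ in (14). With $y=s-\kappa\zeta$ and $0<D-\kappa\zeta\le\Sigma$ we have

$$2s-\frac{2y(2y+\kappa\zeta)}{D}=2\kappa\zeta+\frac{2y(D-\kappa\zeta)-4y^2}{D}\le2\kappa\zeta+\frac{\Sigma^2}{4D}.$$

Consequently

$$\Psi-\Sigma\le\kappa t\Big(3-\frac{D+2s}{2q}\Big)+\frac1{2q}+\frac{\Sigma^2}{4D}. \tag{15}$$

The bracket is non-negative, since $D+2s\le4\tau\le6q$.

For $t\le0$ we use $D\ge2q$ and $\Sigma\le2q+1$, which bound (15) by $\frac q2+\frac12+\frac5{8q}$. For $t\ge0$ we have $D\ge\Sigma>2q$ and $2s\ge q+1$. The bracket is then at most $\frac32-\frac1{2q}$, and (15) is at most $\frac q2+\frac74$.

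Both bounds are smaller than $q^2-1$. Hence *every soliton with $\tau>2$ is unstable*.

### 3.2 The non-negative modes

From now on $1<\tau\le2$ and $\kappa\ne0$.

First choose $Z=s$. Then

$$W=\frac{\kappa^2-s^2}{\rho}-\frac\kappa\nu,\qquad \frac\nu\kappa=s^2-1+\frac{q\Delta}\kappa .$$

This vanishes identically for $(p,q)=(1,0)$ and $(0,1)$. It is positive if $q\ge1$ and $\kappa\ge\tau$.

Next choose $Y=-1/s$. Then $s^2\rho W=s^2(\kappa^2-Z^2)-\rho$ is affine in $s^2$, so its sign is decided by

$$Z(1)=2-q\Delta/\kappa,\qquad Z(\tau)=2\tau-p\Delta/\kappa .$$

For $(p,q)=(1,\pm1)$ both values have modulus $\kappa$, and $W\equiv0$. For all other modes with $p\ge1$ and $q\le-1$ we have $\kappa\ge\tau+2$, and

$$0<Z(1)\le2+|q|(\tau-1)\le\tau+|q|\le\kappa,\qquad 0<Z(\tau)<2\tau\le\kappa .$$

So $W>0$ for these modes.

Finally, if $p,q\ge1$ and $\kappa<0$, choose $\zeta=0$. Since $D\ge2\tau p\ge2s$, we get $\Psi\ge0>\Delta/\kappa$, and again $W>0$.

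We call $(1,0)$, $(0,1)$ and $(1,\pm1)$ the *conformal modes*. Their proper multiples have $W>0$. Also, $p>q$ implies $\kappa\ge\tau$ when $q\geq1$. The only modes left are therefore those with

$$p<q<\tau p,\qquad 0<\kappa<\tau,$$

and we may assume $p,q$ coprime. For these, $p\ge2$, $q\ge3$ and $D\ge6$, while $1\le s\le2$ and $\Delta\le3$.

### 3.3 The instability intervals

Fix a reduced fraction $r=q/p\in(1,2)$ and let $\tau>r$ vary. The choice $\zeta=t$ gives

$$\Psi=D+2s-2(s-\kappa t)(2s-\kappa t)/D. \tag{16}$$

Suppose first that

$$2\tau(p+1)\kappa\le\Delta. \tag{17}$$

Then $\kappa<1$, so $\Psi<D+2s\le2\tau(p+1)\le\Delta/\kappa$. Thus (17) implies instability. In particular, the mode is unstable for $\tau$ slightly above $r$.

Suppose instead that $\kappa\Sigma\ge\Delta$, or equivalently

$$\tau\ge\tau_r^+:=\sqrt{\frac{q^2-1}{p^2-1}}. \tag{18}$$

Note that $\tau_r^+<2$, because $q\le2p-1$. We claim that (16) gives $W>0$ when $\kappa<\tau$. For $\frac12\le\kappa\le2$,

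$$\Psi-\Delta/\kappa\ge6+2s-\tfrac13(s+\kappa)(2s+\kappa)-3/\kappa .$$

The right side is separately concave in $s\in[1,2]$ and $\kappa\in[\frac12,2]$. Its four corner values $\frac34,\frac14,\frac52,\frac12$ are positive.

For $\kappa\le\frac12$ it suffices to show $\Psi>\Sigma$. If $t\ge0$, then $\Psi-\Sigma\ge2s-\frac23s^2>0$. If $t\le0$, then $s^2\le\frac52$, so $s<\frac85$, and

$$\Psi-\Sigma\ge2s-\tfrac12-\tfrac13(s+\tfrac12)(2s+\tfrac12).$$

This concave function equals $0.25$ at $s=1$ and $0.11$ at $s=\frac85$. The claim follows.

It remains to show that the mode changes from unstable to stable only once in the range $r<\tau\le\tau_r^+$. There $\Delta/\kappa\ge\Sigma>6$, and hence $\kappa<\frac12$. Consider

$$G:=\frac{\Psi[\zeta]-\Delta/\kappa}{2s}=\zeta_t-\frac{\Delta}{2\kappa s}+\frac{D}{2s}\,\frac{1-\zeta^2}{1-t^2}-\frac{2s}{D}+\frac{3\kappa\zeta}{D}-\frac{\kappa^2\zeta^2}{sD}. \tag{19}$$

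If $H_{pq}\ge0$ at some $\tau_1$ in this range, then by Section 2.3 the Riccati equation

$$\Psi[\zeta]=\Delta/\kappa \tag{20}$$

has a solution on all of $(-1,1)$ at $\tau=\tau_1$.

This solution obeys $|\zeta|\le1$. Indeed, $(s-\kappa\zeta)(2s-\kappa\zeta)\ge-s^2/4$, so (20) implies $\zeta_t\ge(\zeta^2-1)/(1-t^2)$ wherever $|\zeta|>1$. Since $\int dt/(1-t^2)$ diverges at both ends, a value above $1$ forces a blow-up before $t=1$. Likewise, a value below $-1$ forces a backward blow-up before $t=-1$.

Now keep this function $\zeta(t)$ fixed and differentiate (19) with respect to $\tau$ at fixed $t$. We use

$$2s^2=\tau^2(1+t)+1-t,\qquad D=\tau p(1+t)+q(1-t).$$

With $J=\tau q-p\in(0,3p)$ these give

$$\partial_\tau s\ge0,\qquad\partial_\tau D\ge0,\qquad \partial_\tau\frac Ds=-\frac{(1-t^2)J}{2s^3},\qquad \partial_\tau\frac\kappa D=\frac{2pq}{D^2}.$$

Estimating the last five terms of (19) in order, we find

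$$s\,\partial_\tau G\ge\frac{p\Delta/\kappa-2\tau}{2\kappa}-\frac J4-\frac J{36}-3-\frac12\ \ge\ 6p-4-\frac{5p}6-\frac72>0 .$$

So the same $\zeta$ gives $W>0$ for all $\tau\in(\tau_1,\tau_r^+]$.

Instability is an open condition in $\tau$. There is therefore a smallest $\tau_r\in(r,\tau_r^+]$ at which (20) has a solution on all of $(-1,1)$. The mode is unstable for $r<\tau<\tau_r$ and non-negative at $\tau_r$. For $\tau_r<\tau\le2$ it admits $W>0$. Together with Sections 3.1 and 3.2, this proves the criterion (3).

The lower bound in (2) holds because (17) fails at $\tau_r$. The upper bound follows from $(\tau_r^+)^2-r^2=(r^2-1)/(p^2-1)$. This completes the proof of (A).

### 3.4 Arithmetic form of the criterion

Write $\tau\in(1,2]$ as a continued fraction $[1;k_1,\dots,k_l]$ with $l$ odd. Let $M=\max(k_3,k_5,\dots,k_l)$, with $M=0$ if $l=1$. Then

$$M\le k_1-2\ \Rightarrow\ \text{stable},\qquad M\ge k_1+3\ \Rightarrow\ \text{unstable}. \tag{21}$$

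To prove this, note that $1/(k_1+1)<\tau-1\le1/k_1$. The convergents lying in $(1,\tau)$ are $r=q/p=[1;k_1,\dots,k_{2j}]$ with $j\ge1$. They obey [15]

$$p\ge k_1+1,\qquad \frac1{k_{2j+1}+2}<p^2(\tau-r)<\frac1{k_{2j+1}}. \tag{22}$$

If $k_{2j+1}\ge k_1+3$, then

$$p^2(\tau-r)<\frac1{k_1+3}<\frac{2k_1+3}{2(k_1+2)^2}<\frac{p}{p+1}\,\frac{\tau-\tau^{-1}}2,$$

which implies (17).

Conversely, let $\tau\in(r,\tau_r]$ for some $r$. Then $p^2(\tau^2-r^2)\le\tau^2-1$, and so $p^2(\tau-r)<\tau-1\le1/k_1$. For $k_1\ge2$, Legendre's theorem shows that $r$ is a convergent. Now (22) gives $M>k_1-2$, which proves (21).

There is also a simpler sufficient condition. We return to integer $m,n$ and put $d=m-n$. If $\tau\in(r,\tau_r]$, then $\kappa(mp+nq)\le d(m+n)$, whence $\kappa p<d$. Since $1\le\kappa\le dp-n$, it follows that $n<d(d-1)$. Therefore *all solitons with $(m-n)^2\le m$ avoid the intervals $(r,\tau_r]$*. They also have $\tau\le2$, so they are stable.

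Remark: for $|Q|<40$ a soliton is stable exactly when $\tau\le2$. The ratios which occur are $1,2,\frac32,\frac43,\frac53,\frac54,\frac65,\frac75,\frac74$, and the last condition covers all but $\frac74$. For that ratio $\kappa p<3$ forces $(p,q)=(2,3)$, where in fact $\kappa p=4$.

Remark: the soliton $(8,5)$, with $|Q|=40$, is unstable. In unscaled variables its mode $(2,3)$ has $\kappa=1$, $\Delta=39$, $D=31+t$ and $4s^2=178+78t$. Take $\gamma=1/30$. From $2s\le\frac{20}3+\frac3{20}s^2$ we get $(D+2s)(1-t/15)\le44.4+t-t^2/4$. From $s=s_0+19.5\,t/(s+s_0)$, with $s_0^2=44.5$ and $5\le s\le8$, we get $6s\zeta\le2+40t+8.5t^2$. Then (14) gives $D(\Psi-39)\le-8.6-1.6t+2t^2<0$.

## 4 Full energy functional and local minima

We now assume the hypothesis of (B). The Hessian has an infinite-dimensional kernel, owing to the target space symmetries, so local minimality needs a separate argument. Below, $\|\cdot\|$ is the $L^2$ norm, and $\Pi$ is the average over the isometric circle action generated by $K$.

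### 4.1 Zero modes

A closed $L^2$ two-form $b$ on $S^3$ has a Coulomb potential $A$ with $\|A\|_{H^1}\le C\|b\|$. Let $\phi$ solve

$$K\phi=A(K)-\Pi A(K),\qquad \Pi\phi=0 .$$

As $\phi$ is a weighted average of translates of $A(K)$, we also have $\|\phi\|_{H^1}\le C\|b\|$. We always use the potential

$$a=A-d\phi,\qquad da=b,\qquad \|a\|\le C\|b\|,\qquad a(K)=\Pi A(K)=:h. \tag{23}$$

The function $h$ is the average $K$-component of any potential of $b$.

Let $\mathcal B$ be the space of closed $L^2$ two-forms with $\Pi b=0$. On $\mathcal B$ the potential (23) is horizontal and contains only modes with $\kappa\ne0$. Smooth approximation and (9) give $H\ge0$ on $\mathcal B$. By Fatou's lemma, each mode is still bounded below by the right side of (12).

In Section 3 we found $W>0$ for all modes except the four conformal ones. Hence $H(a)=0$ forces all other modes to vanish. In a conformal mode it forces $\beta$ to solve a linear first order equation, and it determines $\alpha$. The null space of $H$ in $\mathcal B$ thus has real dimension at most eight.

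The conformal algebra of $S^3$ consists of $\partial_\xi$, $\partial_\varphi$ and an eight-dimensional space $\mathfrak m$ carrying exactly the four conformal modes. Let $\Phi_\epsilon$ be the flow of $X\in\mathfrak m$. The forms $F_\epsilon=\Phi_\epsilon^*F$ and $a_\epsilon=\iota_XF_\epsilon$ obey (6), and the energy is constant, so $H(\iota_XF)=0$.

If $\mathcal L_XF=0$, then $\iota_XF$ is $K$-invariant with zero average, so it vanishes. A conformal field parallel to $K$ is a constant multiple of $K$, so $X=0$. The null space is therefore exactly

$$\mathcal N=\{\mathcal L_XF:X\in\mathfrak m\}.$$

The last term of (8) can be written as

$$\int\lambda\,a\wedge b=\int(\lambda A+\phi\,d\lambda)\wedge b,$$

which is weakly continuous in $b$ by Rellich's theorem. The first term is weakly lower semicontinuous and at least $\frac12\|b\|^2$. A normalized sequence in $\mathcal B\cap\mathcal N^\perp$ with $H\to0$ would thus have a nonzero weak limit in $\mathcal N$, which is impossible. Hence, for some $c_0>0$,

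$$H(a)\ge c_0\|b\|^2\qquad\text{for } b\in\mathcal B,\ b\perp\mathcal N. \tag{24}$$

### 4.2 Finite perturbations

The precise form of (B) is the following. *For every $\Lambda$ there are $\delta,c>0$ such that, if $\tilde u:S^3\to S^2$ has Lipschitz constant at most $\Lambda$ and $\|\tilde u-u\|_\infty+\|\tilde u^*\omega-F\|_\infty<\delta$, then*

$$E[\tilde u]-E[u]\ge c\,\|(\tilde u\circ\Phi)^*\omega-F\|^2 \tag{25}$$

*for some conformal map $\Phi$.* For large $\Lambda$ these maps include a full Lipschitz neighbourhood of $u$. Constants below may depend on $\Lambda$.

We first remove the conformal modes. Put $\tilde F=\tilde u^*\omega$. The projection of $(e^X)^*\tilde F-F$ onto $\mathcal N\simeq\mathfrak m$ is continuous in $X\in\mathfrak m$ and equals $X+O(|X|^2+\delta)$. By Brouwer's theorem it vanishes at some $X=O(\delta)$. We replace $\tilde u$ by $\tilde u\circ e^X$, which changes $\delta$ and $\Lambda$ by bounded factors. We may thus assume $b:=\tilde F-F\perp\mathcal N$. Let $a$ and $h$ be as in (23).

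The main task is to evaluate the linear term $\int\theta\wedge b$ in (7). Join $u$ to $\tilde u$ by the normalized linear interpolation $u_\epsilon$. For a smooth function $f$ on the target, put

$$a_f=\int_0^1f(u_\epsilon)\,a_\epsilon\,d\epsilon,\qquad da_f=f(\tilde u)\tilde F-f(u)F,\qquad h_f=\Pi\,a_f(K).$$

For $f=1$ this gives $h_f=h$.

An orbit of $K$ is mapped by $u$ to a point $y$, and by $\tilde u$ to a loop in a cap of radius $O(\delta)$ around $y$. The number $2\pi h_f$ is the integral of $f\omega$ over a surface in the cap bounded by this loop. It does not depend on the surface chosen. A cone with vertex on the loop has area at most $C\cdot(\text{length})^2$. Moreover $|K\tilde u|\le C|b|$ almost everywhere, because $d\tilde u$ annihilates the vector field dual to $F+b$. Taking $f=1$ and $f=\lambda-\lambda(y)$, we obtain

$$|h|\le C\,\Pi|b|^2,\qquad |h_\lambda-\lambda h|\le C\delta\,\Pi|b|^2. \tag{26}$$

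Next we use the conservation of a weighted helicity. The forms $\theta_\epsilon=\theta+\int_0^\epsilon\lambda(u_\sigma)a_\sigma\,d\sigma$ obey $d\theta_\epsilon=\lambda(u_\epsilon)F_\epsilon$. By (6),

$$\frac{d}{d\epsilon}\int\theta_\epsilon\wedge F_\epsilon=2\int\lambda(u_\epsilon)\,a_\epsilon\wedge F_\epsilon=0 .$$

Comparing $\epsilon=0$ and $\epsilon=1$ gives

$$\int\theta\wedge b+\int h_\lambda\,dV+\int a_\lambda\wedge b=0. \tag{27}$$

By (5) the first term equals $\int\lambda h\,dV$. By (26) the second differs from it by $O(\delta\|b\|^2)$. The third is

$$\int da_\lambda\wedge a=\int\lambda(\tilde u)\,a\wedge b+\int\big(\lambda(\tilde u)-\lambda(u)\big)h\,dV=\int\lambda\,a\wedge b+O(\delta\|b\|^2).$$

Thus $\int\theta\wedge b=-\frac12\int\lambda\,a\wedge da+O(\delta\|b\|^2)$, and (7) becomes

$$E[\tilde u]-E[u]=\tfrac34H(a)+O(\delta\|b\|^2). \tag{28}$$

Finally, let $\bar a=\Pi a$. Since $H$ is invariant under the circle action, $H(a)=H(a-\bar a)+H(\bar a)$. The first part is controlled by (24). For the second, $\iota_Kd\bar a=-dh$ gives

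$$\bar a\wedge d\bar a=\theta\wedge(h\,d\bar a+\bar a\wedge dh).$$

An integration by parts and (26) yield $|\int\lambda\,\bar a\wedge d\bar a|\le C\|h\|\|b\|\le C\delta\|b\|^2$. Altogether,

$$E[\tilde u]-E[u]\ge\tfrac34c_0\|b-\Pi b\|^2+\tfrac38\|\Pi b\|^2-C\delta\|b\|^2,$$

which proves (25) for small $\delta$.

## 5 Discussion

The instability found in [5] affects all AFZ solitons alike, and it disappears when the fields are required to be continuous. The instability found here survives that requirement, and by (C) it affects almost all of the solitons. The destabilizing perturbations are smooth and vanish near both cores and near infinity, so no boundary condition imposed there can remove them.

The mechanism is a near resonance. The number $\kappa=mp-nq$ is the frequency of a perturbation along the closed level curves of $u$. In (10) the cost of bending these curves is quadratic in $\kappa$, whereas the term of indefinite sign is linear in $\kappa$. A fraction $q/p$ which approximates $m/n$ too well from below therefore produces a negative mode.

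The criterion also restricts the Hopf index. A stable soliton with $|Q|\le X$ has $m,n\le\sqrt{2X}$. Erdős showed that the products of two integers up to $R$ take only $o(R^2)$ values [16]. Hence, for a set of Hopf indices of density one, none of the exact toroidal solitons is even a local minimum. This set contains all odd primes. On the other hand, (B) provides local minima with $|Q|=n(n+1)$ for every $n\ge1$, none of which saturates the topological bound of [8].

Some questions remain open. We have characterized and bounded the thresholds $\tau_r$, but we have no closed formula for them. If one of them is rational, the corresponding solitons are marginal and are not covered by (B). We have not shown that any soliton with $m\ne n$ is a global minimum. Finally, all our statements concern the static energy, and we make no claim about the time evolution.

## Appendix A

Here we prove (C). The argument adapts the limit laws for the largest partial quotient, due to Galambos [17] for real numbers and to Hensley [18] for rationals, to digits in alternate positions.

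For $n<m\le2n$ put $d=m-n$ and $n=kd+e$ with $0\le e<d$. In the notation of Section 3.4, $k=k_1$, and $M$ is the largest digit in even position of $e/d=[0;c_1,\dots,c_{l-1}]$. Let $P(X,A)$ count the pairs $0\le e<d\le X$ with $M\le A$. Since $m=(k+1)d+e$, criterion (21) bounds the number $S(N)$ of stable pairs with $n<m\le N$ by

$$\sum_{k\ge2}P\Big(\frac N{k+2},k-2\Big)\le S(N)\le\sum_{k\ge1}P\Big(\frac N{k+1},k+2\Big). \tag{29}$$

We shall show that

$$P(X,A)\le CX^{2-c/A}\qquad(X,A\ge1), \tag{30}$$

$$P(X,A)\sim\tfrac12X^2e^{-6/(\pi^2y)}\qquad\text{if } X\to\infty,\ A/\ln X\to y\in(0,\infty). \tag{31}$$

We use three classical facts [15] about the digits $c_i$ and denominators $p_i$ of a uniformly distributed real number in $(0,1)$.

1. Given $c_1,\dots,c_i$, the probability that $c_{i+1}=z$ lies between $1/(3z^2)$ and $2/z^2$.
2. (Kuzmin, Lévy) Given $c_1,\dots,c_i$, the probability that $c_{i+j}>A$ is $(1+o(1))\log_2\frac{A+2}{A+1}$ as $j\to\infty$, uniformly in the integer $A$ and in the condition.
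3. (Lévy) $j^{-1}\ln p_j\to\pi^2/(12\ln2)$ almost surely.

Prescribing $c_1,\dots,c_j$ defines an interval of length $1/(RR')$. Its ends are neighbouring fractions with denominators $R=p_j$ and $R'=p_j+p_{j-1}$. The pairs $(e,d)$ with $e/d$ in its interior and $d\le X$ correspond to positive integers $i,i'$ with $iR+i'R'\le X$. If $p_j\le X^{1-\epsilon}$, their number is

$$\frac{X^2}{2RR'}\big(1+O(X^{-\epsilon})\big).$$

So the first $j$ digits of a random pair have the same distribution as those of a random real, up to a total error of order $X^{-\epsilon}+\mathrm{Prob}(p_j>X^{1-\epsilon})$.

For (30), take $\epsilon=\frac12$. Fact 1 and $p_j\le\prod(c_i+1)$ bound the mean of $p_j^{1/2}$ by $C^j$. If $j=2\lfloor c'\ln X\rfloor$ with $c'$ small, it follows that $\mathrm{Prob}(p_j>X^{1/2})\le X^{-1/8}$. By fact 1 again, the probability that $c_2,c_4,\dots,c_j\le A$ is at most $(1-c/A)^{j/2}$. This gives (30).

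For (31), fix a small $\epsilon$ and let $j$ be the even integer nearest to $(1-2\epsilon)\frac{12\ln2}{\pi^2}\ln X$. By fact 3, $X^{1-3\epsilon}<p_j<X^{1-\epsilon}$ with probability tending to one.

Let $T$ count the digits among $c_2,c_4,\dots,c_j$ which exceed $A$, and consider its $i$-th factorial moment. By fact 1, tuples of positions with a first position or a gap below a fixed bound contribute $O(j^{i-1}A^{-i})\to0$. Fact 2 applies to the other tuples. The moment therefore tends to $\mu^i$, where

$$\mu=\lim\frac{j}{2A\ln2}=\frac{6(1-2\epsilon)}{\pi^2y}.$$

Hence $T$ is asymptotically Poisson distributed, and $\mathrm{Prob}(T=0)\to e^{-\mu}$.

When $p_j>X^{1-3\epsilon}$, a later digit of $e/d$ can exceed $A$ only if $0<|ep-dq|\le X/(Ap)$ for a reduced fraction $q/p\in(0,1)$ with $X^{1-3\epsilon}<p\le X$. Each value of $ep-dq$ is taken by at most $2X/p$ pairs. The number of such pairs is thus at most

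$$\sum_p p\cdot\frac{2X}{Ap}\cdot\frac{2X}p=O(\epsilon X^2/y).$$

Letting $\epsilon\to0$ proves (31).

We now insert these estimates into (29). The terms with $k\le\epsilon\ln N$ are each $O(N^2/\ln^2N)$, by (30) and $e^{-z}\le2/z^2$. The terms with $k\ge\epsilon^{-1}\ln N$ are at most $N^2/k^2$. Both ranges contribute $O(\epsilon N^2/\ln N)$. In the remaining range (31) holds uniformly and gives a Riemann sum. Letting $\epsilon\to0$,

$$S(N)\sim\frac{N^2}{2\ln N}\int_0^\infty e^{-6/(\pi^2y)}\,\frac{dy}{y^2}=\frac{\pi^2N^2}{12\ln N}.$$

The total number of stable pairs is $2S(N)+N$, which proves (C).
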